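# A Short Proof of the Minimax Rates in Multivariate Deviated Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Nguyen, Nguyen and Ho determined the rates of parameter estimation in the deviated model $(1-\lambda)h_0(x)+\lambda f(x|\mu,\Sigma)$, where $h_0$ is known. Their result rests on three lower bounds for the Total Variation distance. The hardest, for the Gaussian kernel, was obtained by a long case analysis, written out in dimension one. We prove a stronger form of it in every dimension, using one Wronskian identity and an elementary inequality for a cubic polynomial. We also give short proofs of the other two bounds, and deduce the rates of the maximum likelihood estimator (MLE) and the minimax lower bounds.

## 1 Introduction

In multiple testing and in contamination problems, part of a sample follows a known density $h_0$ and the rest follows an unknown member of a parametric family. This leads to the *multivariate deviated model*
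$$p_G=(1-\lambda)h_0+\lambda f_\theta,\qquad G=(\lambda,\theta)\in\Xi:=[0,1]\times T,$$
where $f_\theta=f(\cdot|\mu,\Sigma)$ is a density on $\mathbb R^d$ and $\theta=(\mu,\Sigma)$ ranges over a compact set $T=\Theta\times\Omega$. The parameters become hard to recover when $\lambda$ is small or $f_\theta$ is close to $h_0$.

**Problem setup.** Let $\widehat G_n=(\widehat\lambda_n,\widehat\theta_n)$ be the MLE over $\Xi$, computed from $n$ independent observations with density $p_{G_*}$, where $G_*=(\lambda^*,\theta^*)$. The main result of Do, Nguyen, Nguyen and Ho [1, Theorems 4.1, A.1, A.2] gives the uniform rate of $\widehat G_n$, with minimax lower bounds, in three settings. Its difficulty lies in three *inverse bounds* [1, Theorems 3.3, 3.5, 3.6], which control parameter errors by the distance between densities.

**Contribution.** We reprove the inverse bounds and the rates without using any result of [1].

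**1. Distinguishable settings.** One compactness step suffices. This is a shortened form of the argument in [1].

**2. Non-distinguishable settings.** Here $h_0=f_{\theta_0}$. Both remaining bounds reduce to estimating two quantities:
$$\|\lambda(\theta-\theta_0)-\lambda^*(\theta^*-\theta_0)\|\qquad\text{and}\qquad\lambda\|\theta-\theta_0\|\,\|\theta-\theta^*\|.$$

**2.1. Strongly identifiable kernels.** After division by the sum of these quantities, the difference of the mixing measures is a bounded functional on $C^2$. A single weak limit then covers every way in which the atoms can merge.

**2.2. Gaussian kernels.** Divided by the characteristic function of $h_0$, the Fourier transform of $p_G-p_{G_*}$ is a combination of $1,e^A,e^B$, with $A,B$ quadratic. A second-order differential operator removes $1$ and $e^B$, leaving $\lambda e^A$ times an explicit cubic. A short lemma bounds this cubic from below. This replaces the fourth-order expansions, polynomial systems and five levels of nested cases in [1, Appendix C.3].

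**Comparing to the original statements.** Our Gaussian inverse bound is stronger than the original. Our squared risk bounds are $\log n/n$ from above and $1/n$ from below, against $\log^2n/n$ and $n^{-1/r}$, $r<1$, in [1]. A few statements of [1] need a tacit hypothesis or a correction, which we identify where they occur.

**Other related work.** Gadat, Kahn, Marteau and Maugis-Rabusseau [2] treated location families. Normalizing a difference of densities and passing to a limit is a standard method [3, 4]. Comparisons through moments of the mixing measure appear in [5, 6, 7]. The idea of removing Gaussian components from a generating function by differential operators is taken from Liu and Moitra [8]. Reduction to one-dimensional projections was used by Kalai, Moitra and Valiant [9]. What we add to these ideas is Lemma B.1, which gives the required order however the three components collide.

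Manole and Ho [10] study two univariate Gaussians with fixed, known weights. Nguyen, Le, Rinaldo and Ho [11] obtain separation-dependent Wasserstein bounds for general location-scale mixtures, the sharper ones for weights bounded below. We know of no proof of the Gaussian bound considered here other than that of [1].

**Organization.** Section 2 collects the hypotheses, Section 3 states the inverse bounds, and Section 4 states the rates. The proofs are in the appendices.

**Notations.** We write $V(p,q)=\frac12\int|p-q|$ and $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$, and abbreviate $V=V(p_G,p_{G_*})$. The set $T$ lies in the Euclidean space of free parameters, so covariance matrices vary among symmetric matrices. For a vector $m$ and a matrix $S$, with Euclidean and Frobenius norms, put
$$\|(m,S)\|=\|m\|+\|S\|,\qquad \rho(m,S)=\|m\|^2+\|S\|.$$
Constants in $\lesssim,\gtrsim,\asymp$ never depend on $G$, $G_*$ or $n$.

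## 2 Preliminaries

### 2.1 Identifiability Conditions

Linear relations between functions of $x$ are understood almost everywhere. Smoothness in $\theta$ is understood jointly in $(\mu,\Sigma)$, on a neighbourhood of $T$, for each $x$. In [1], Hölder conditions on the derivatives are used to bound Taylor remainders. We need only continuity of the derivatives.

**Definition 2.1 (Distinguishability).** The family $f$ is *distinguishable from $h_0$ up to the first order* if it is $C^1$ in $\theta$ and satisfies the following.

- **A1.** If $\theta\ne\theta'$ in $T$ and $\eta_1f_\theta+\eta_2f_{\theta'}+\eta_3h_0=0$ with $\eta_1\eta_2\le0$, then all $\eta_i$ vanish.
- **D1.** For each $\theta\in T$, the functions $h_0$, $f_\theta$ and the first partial derivatives of $f_\theta$ in $\theta$ are linearly independent.

Theorem 3.3 of [1] names only D1, which is presented there as a strengthening of A1. We list both, since D1 alone allows a periodic, hence non-identifiable, parametrization.

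**Definition 2.2 (Strong identifiability).** The family $f$ is *strongly identifiable in the second order* if it is $C^2$ in $\theta$ and, for every finite $Z\subset T$, the functions $\partial_\theta^\tau f_\vartheta$ with $\vartheta\in Z$ and $|\tau|\le2$ are linearly independent.

The minimax lower bounds use one more condition from [1].

- **S1.** For some $\varepsilon_0>0$, the integral $\int\|\nabla_\theta f_\theta\|^2/f_{\theta'}$ is bounded over $\theta'\in T$ and $\|\theta-\theta'\|\le\varepsilon_0$.

For such pairs, Cauchy–Schwarz along the segment from $\theta'$ to $\theta$ gives
$$\int (f_\theta-f_{\theta'})^2/f_{\theta'}\lesssim\|\theta-\theta'\|^2.\tag{1}$$
For the Gaussian kernel, $\Omega$ is a compact set of positive definite matrices. Then S1 holds, because $2\Sigma^{-1}-\Sigma'^{-1}$ is uniformly positive definite for small $\varepsilon_0$.

### 2.2 Rate of Density Estimation

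Put $\bar p_G=(p_G+p_{G_*})/2$. Let $H_B(u,\epsilon)$ be the logarithm of the least number of $L^2$ brackets of width $u$ that cover $\{\bar p_G^{1/2}:h(\bar p_G,p_{G_*})\le\epsilon\}$, and let
$$\mathcal J(\epsilon)=\max\Big\{\epsilon,\int_{\epsilon^2/2^{13}}^\epsilon H_B^{1/2}(u,\epsilon)\,du\Big\}.$$
The entropy hypothesis of [1] is as follows.

- **A2.** There are $J,n_0$ such that $\mathcal J(\epsilon)\le J\sqrt n\,\epsilon^2$ for all $G_*$, all $n\ge n_0$ and all $\epsilon>\sqrt{\log n/n}$.

**Proposition 2.3.** *Let $V_n=V(p_{\widehat G_n},p_{G_*})$. Under A2 there is a constant $C$ such that, for large $n$ and all $G_*$,*
$$\mathbb P(V_n>\delta)\le Ce^{-n\delta^2/C}\quad\text{whenever }\delta\ge C\sqrt{\log n/n}.\tag{2}$$
*In particular, $\mathbb EV_n^2\lesssim\log n/n$. Condition A2 holds for the Gaussian kernel.*

This standard fact is derived from [12] in Appendix A.

## 3 From Densities to Parameters

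### 3.1 Distinguishable Settings

**Theorem 3.1.** *If $f$ is distinguishable from $h_0$ up to the first order, then for all $G,G_*\in\Xi$,*
$$V\gtrsim\mathcal K:=|\lambda-\lambda^*|+(\lambda+\lambda^*)\|\theta-\theta^*\|.$$
*If S1 also holds, then $V\asymp\mathcal K$.*

The proof is in Appendix B.1. The reverse inequality $V\lesssim\mathcal K$ is not needed for the rates. It is stated in [1] without S1, but it does require some integrability. Indeed, take $h_0$ standard normal and
$$f_\theta(x)=\frac{1+\frac12\sin\theta x}{\pi(1+x^2)},\qquad\theta\in[1,2].$$
Then A1 and D1 hold and $\partial_\theta^2f_\theta$ is bounded. However, $\partial_\theta f_\theta\notin L^1$, so $V/\mathcal K$ is unbounded by Fatou's lemma.

### 3.2 Non-distinguishable Settings

Now let $h_0=f_{\theta_0}$ with $\theta_0=(\mu_0,\Sigma_0)\in T$, and write
$$a=\theta-\theta_0,\qquad b=\theta^*-\theta_0,\qquad c=a-b.$$
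For $r=\|\cdot\|$ or $r=\rho$, define
$$\mathcal L_r=(\lambda-\lambda^*)_+\,r(a)^2+(\lambda^*-\lambda)_+\,r(b)^2+\big(\lambda r(a)+\lambda^*r(b)\big)\,r(c).$$
Set $\mathcal D=\mathcal L_{\|\cdot\|}$ and $\mathcal Q=\mathcal L_\rho$. The first is the loss of [1, Theorem 3.5], with the plus sign that is missing from that statement but used in its proof. The second lies between the loss of [1, Theorem 3.6] and twice that loss.

#### 3.2.1 Strongly Identifiable Settings

**Theorem 3.2.** *If $h_0=f_{\theta_0}$ and $f$ is strongly identifiable in the second order, then $V\gtrsim\mathcal D$ for all $G,G_*\in\Xi$.*

The proof is in Appendix B.2.

#### 3.2.2 Weakly Identifiable Settings

The Gaussian kernel solves the heat equation, so Theorem 3.2 does not apply to it. The resulting loss is controlled by the single number
$$\kappa=\max\Big\{\frac{\rho(a)}{\|a\|},\frac{\rho(b)}{\|b\|},\frac{\rho(c)}{\|c\|}\Big\},\qquad 0/0:=0.$$

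**Theorem 3.3.** *Let $f$ be the location-covariance Gaussian family on $\mathbb R^d$, and let $h_0=f_{\theta_0}$. Then for all $G,G_*\in\Xi$,*
$$V\gtrsim\kappa^2\,\mathcal D\ge\mathcal Q.$$

The proof is in Appendix B.3. We add two remarks.

**(i)** The factor $\kappa^2$ cannot be replaced by a smaller power of $\kappa$. Take $h_0=\mathcal N(0,1)$ and compare $\mathcal N(\delta,1+\delta^2)$ with $\frac12\mathcal N(0,1)+\frac12\mathcal N(2\delta,1)$ as $\delta\to0$. These laws are convolutions of $\mathcal N(\delta,1)$ with the law of $\delta Y$, where $Y$ is standard normal or a random sign. The first three moments of $Y$ agree, so Taylor's formula in $L^1$ gives $V=O(\delta^4)$. Here $\kappa\asymp\delta$ and $\mathcal D\asymp\delta^2$.

**(ii)** The intermediate bound can be much larger than $\mathcal Q$. If $\mu^*=\mu_0$, it gives
$$\lambda^*\|\Sigma^*-\Sigma_0\|\,\|\mu-\mu^*\|\lesssim V,$$
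whereas the corresponding term of $\mathcal Q$ contains $\|\mu-\mu^*\|^2$.

## 4 Minimax Lower Bounds and Rates of the MLE

For an estimator $(\widehat\lambda,\widehat\theta)$, define the following losses and classes, where $b=\theta^*-\theta_0=(m,S)$ and $(l_n)$ is a positive sequence.

| Setting | $\ell_1$ | $\ell_2$ | Class $\Xi_n\subset\Xi$ |
|---|---|---|---|
| Theorem 3.1 | $\lambda^*\lVert\widehat\theta-\theta^*\rVert$ | $\lvert\widehat\lambda-\lambda^*\rvert$ | all of $\Xi$ |
| Theorem 3.2 | $\lambda^*\lVert b\rVert\,\lVert\widehat\theta-\theta^*\rVert$ | $\lVert b\rVert^2\lvert\widehat\lambda-\lambda^*\rvert$ | $\lambda^*\omega(b)\ge l_n/\sqrt n$, where $\omega(b)=\min_{i,u,v}\{m_i^2,S_{uv}^2\}$ |
| Theorem 3.3 | $\lambda^*\rho(b)\,\rho(\widehat\theta-\theta^*)$ | $\rho(b)^2\lvert\widehat\lambda-\lambda^*\rvert$ | $\lambda^*\omega(b)\ge l_n/\sqrt n$, where $\omega(b)=\min_{i,u,v}\{m_i^4,S_{uv}^2\}$ |

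These are the classes of [1] and, up to constant factors, its losses.

**Theorem 4.1.** *In each of the three settings, the following hold for $j=1,2$ and all large $n$.*

*(a) (Minimax lower bound) Assume S1 and that $T$ has nonempty interior. In the last two settings, assume also that*
$$\limsup_n\, l_n/\sqrt n<L:=\sup_{\theta\in\operatorname{int}T}\omega(\theta-\theta_0).$$
*Then, with the infimum taken over all estimators,*
$$\inf\ \sup_{G_*\in\Xi_n}\mathbb E\,\ell_j^2\gtrsim\frac1n.$$

*(b) (MLE rate) Assume A2. In the last two settings, assume also that $l_n/\sqrt{\log n}\to\infty$. Then the MLE satisfies*
$$\sup_{G_*\in\Xi_n}\mathbb E\,\ell_j^2\lesssim\frac{\log n}{n}.$$

*In the Gaussian setting, S1 and A2 hold automatically.*

The proof is in Appendix C. The conditions on $T$ and $l_n$ in (a) exclude degenerate classes, which [1] leaves implicit. For example, there is no $\theta$ to estimate if $T$ is a point. If $T$ is the closure of its interior, then $\Xi_n$ is empty as soon as $l_n/\sqrt n>L$.

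## 5 Conclusion

The rates in the deviated model can be proved without classifying the relative speeds at which weights vanish and components merge. For strongly identifiable kernels, one weak limit covers all regimes. For Gaussian kernels, all regimes are encoded in the four coefficients of a cubic, and estimating them gives the sharper bound $V\gtrsim\kappa^2\mathcal D$.

## Appendix A. Proof of Proposition 2.3

We use [12, Theorem 7.4], which provides a universal constant $C_0$ with the following property. Suppose that $\Psi\ge\mathcal J$, that $\Psi(\delta)/\delta^2$ is nonincreasing, and that $C_0\Psi(\delta_n)\le\sqrt n\,\delta_n^2$. Then
$$\mathbb P\big(h(p_{\widehat G_n},p_{G_*})>\delta\big)\le C_0e^{-n\delta^2/C_0^2}\qquad(\delta\ge\delta_n).$$
Take
$$\Psi(\delta)=\delta^2\sup_{\epsilon\ge\delta}\frac{\mathcal J(\epsilon)}{\epsilon^2},\qquad k=\Big\lfloor \frac n{(1+C_0J)^2}\Big\rfloor,\qquad\delta_n=2\sqrt{\frac{\log k}k}.$$
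Condition A2 at sample size $k$ gives $C_0\Psi(\delta_n)\le C_0J\sqrt k\,\delta_n^2\le\sqrt n\,\delta_n^2$. Since $V\le\sqrt2\,h$, we obtain (2). Integrating the tail bounds $\mathbb EV_n^2$.

For the Gaussian kernel, the mean value theorem on the convex hull of $\Xi$ gives $|p_G-p_{G'}|\le\|G-G'\|H$ for an integrable function $H$. A $u^2$-net $(G_i)$ of $\Xi$ therefore yields brackets $[(p_{G_i}-u^2H)_+,\ p_{G_i}+u^2H]$. After averaging with $p_{G_*}$ and taking square roots, these have $L^2$ width $O(u)$, because $(\sqrt x-\sqrt y)^2\le|x-y|$. Hence $H_B(u,\epsilon)\lesssim\log(e+1/u)$ and $\mathcal J(\epsilon)\lesssim\epsilon\sqrt{\log(e+1/\epsilon)}$, which implies A2. ∎

## Appendix B. Proofs for the Inverse Bounds

All three statements are symmetric in $G$ and $G_*$, so we assume $\lambda\ge\lambda^*$.

### B.1 Proof of Theorem 3.1

Let $G\neq G_*$ with $\mathcal K>0$. Put $c=\theta-\theta^*$, $N_0=\lambda-\lambda^*+\lambda\|c\|\asymp\mathcal K$ and $s=(\lambda-\lambda^*)/N_0\in[0,1]$. Then
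$$\frac{p_G-p_{G_*}}{N_0}=s\,(f_{\theta^*}-h_0)+(1-s)\,\frac{f_\theta-f_{\theta^*}}{\|c\|}.\tag{3}$$
If $c=0$, then $s=1$. In that case we read $c/\|c\|$ as any unit vector and the last quotient as the derivative in that direction.

Suppose that $V/N_0\to0$ along a sequence. Pass to a subsequence on which $s,\theta,\theta^*$ and $c/\|c\|$ converge. Then (3) converges pointwise, and by Fatou's lemma its limit vanishes almost everywhere.

If $\theta$ and $\theta^*$ have the same limit, the quotient tends to a derivative in a unit direction, and D1 applies. Otherwise A1 applies, since the coefficients $\lambda/N_0$ of $f_\theta$ and $-\lambda^*/N_0$ of $f_{\theta^*}$ have nonpositive product. In either case the limits of both $s$ and $1-s$ must vanish, a contradiction.

Under S1, inequality (1) gives $\|f_\theta-f_{\theta^*}\|_1\lesssim\|c\|$ for $\|c\|\le\varepsilon_0$, and this is trivial for larger $c$. So (3) is bounded in $L^1$, and $V\lesssim\mathcal K$. ∎

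### B.2 Proof of Theorem 3.2

We begin with a reduction that also serves the Gaussian case. Put $M=\lambda a-\lambda^*b$. From $(\lambda-\lambda^*)a=M-\lambda^*c$ and $\lambda^*b=\lambda a-M$ we get
$$\mathcal D\le(\|a\|+\|c\|)\|M\|+3\lambda\|a\|\|c\|\ \lesssim\ N:=\|M\|+\lambda\|a\|\|c\|.\tag{4}$$

Let $U$ be a closed ball containing $T$ in its interior. When $N>0$, define for $\phi\in C^2(U)$
$$\nu(\phi)=\frac{\lambda\,[\phi(\theta)-\phi(\theta_0)]-\lambda^*[\phi(\theta^*)-\phi(\theta_0)]}{N}.$$

*These functionals are bounded.* With $g(y)=\int_0^1\nabla\phi(\theta_0+ty)\,dt$, the numerator equals
$$\langle M,g(b)\rangle+\lambda\langle a,g(a)-g(b)\rangle.$$
Hence $|\nu(\phi)|\lesssim\|\phi\|_{C^2}$.

*They cannot tend weakly to zero.* Regard $a,b,c$ as coordinate vectors. The monomials of degrees one and two centred at $\theta_0$ are sent to the entries of $M/N$ and $M_2/N$, where $M_2=\lambda aa^\top-\lambda^*bb^\top$. Since $\lambda ac^\top=M_2-Mb^\top$, we have $N\lesssim\|M\|+\|M_2\|$. So the largest of these finitely many entries, in absolute value, is bounded below.

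Now suppose that $V/N\to0$ along a sequence. The space $C^2(U)$ is separable, so along a subsequence $\nu$ converges weak-\* to some $\nu_\infty\ne0$, while $\theta$ and $\theta^*$ converge. Let $Z$ consist of their limits and $\theta_0$. Then $\nu_\infty$ annihilates every function that vanishes near $Z$.

A distribution of order at most two supported at a point is a combination of derivatives of order at most two at that point [13, Theorem 2.3.4]. By a partition of unity and the density of smooth functions in $C^2(U)$,
$$\nu_\infty(\phi)=\sum_{\vartheta\in Z}\sum_{|\tau|\le2}t_{\vartheta,\tau}\,\partial^\tau\phi(\vartheta),$$
with coefficients not all zero.

Take $\phi=f(x|\cdot)$, multiplied by a smooth cutoff equal to one near $T$. Then $(p_G-p_{G_*})/N$ converges pointwise to $\sum t_{\vartheta,\tau}\partial_\theta^\tau f_\vartheta$. By Fatou's lemma this sum vanishes almost everywhere, contradicting strong identifiability. Thus $V\gtrsim N\gtrsim\mathcal D$. ∎

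### B.3 Proof of Theorem 3.3

The inequality $\kappa^2\mathcal D\ge\mathcal Q$ holds term by term. It remains to prove $V\gtrsim\kappa^2\mathcal D$.

For a bounded number of polynomials of bounded degree, in a fixed number of variables and with any fixed norms,
$$\|q_1\cdots q_k\|\gtrsim\|q_1\|\cdots\|q_k\|.\tag{5}$$
Indeed, the left side is continuous and positive on the product of the unit spheres, which is compact.

In dimension one, identify $a=(a_0,a_1)=(\mu-\mu_0,\Sigma-\Sigma_0)$ with the polynomial $a(z)=a_0+a_1z$, and do the same for $b,c,M$. As the norm of a polynomial in $z$, take the sum of the absolute values of its coefficients. This agrees with our norm on parameters.

**Lemma B.1.** *Let $a,b$ be real polynomials of degree at most one, and let $c=a-b$. Assume that $a_0b_0c_0\ne0$ and $\|a\|,\|b\|,\|c\|\le R$. Then*
$$W=abc+(a_1b_0-a_0b_1)$$
*satisfies $\|W\|\gtrsim\kappa^2\|a\|\|b\|\|c\|$, with a constant depending only on $R$.*

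*Proof.* Put $\alpha=a_1/a_0$, $\beta=b_1/b_0$ and $\gamma=c_1/c_0$. Let $e_1,e_2,e_3$ be their elementary symmetric functions, and let $s=\max\{|\alpha|,|\beta|,|\gamma|\}$. Since $c=a-b$, we have $a_1b_0-a_0b_1=c_1b_0-c_0b_1=c_1a_0-c_0a_1$. Therefore
$$\frac{W}{a_0b_0c_0}=(1+w)+e_1z+e_2z^2+e_3z^3,\qquad w=\frac{\alpha-\beta}{c_0}=\frac{\gamma-\beta}{a_0}=\frac{\gamma-\alpha}{b_0}.$$
Let $\eta$ be the norm of this cubic. We claim that $\kappa^2\lesssim\min\{1,\eta\}$.

As $\kappa\le\max\{1,R\}$, we may assume $\eta\le\frac12$. Then $|w|\ge\frac12$, so $|a_0|,|b_0|,|c_0|\le4s$. It follows that $\rho(a)/\|a\|\le|a_0|+|\alpha|\le5s$, and likewise for $b$ and $c$. Because $\alpha,\beta,\gamma$ are real, Newton's identity gives
$$\kappa^2\le25(\alpha^2+\beta^2+\gamma^2)=25(e_1^2-2e_2)\le50\eta.$$
This proves the claim.

By (5), $\|a\|\|b\|\|c\|\lesssim\|abc\|\le|a_0b_0c_0|(1+\eta)$. Hence
$$\kappa^2\|a\|\|b\|\|c\|\lesssim|a_0b_0c_0|\,(1+\eta)\min\{1,\eta\}\le2\|W\|.\qquad∎$$

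**Step 1 (Dimension one).** The constants in this step depend only on upper bounds for $\|a\|$, $\|b\|$ and $\Sigma_0$. The quantities $V$ and $\mathcal D$ are continuous in the parameters, and $\kappa$ is lower semicontinuous. By perturbing the means, we may therefore assume $a_0b_0c_0\ne0$.

Let $A=a_0z+a_1z^2/2$ and $B=b_0z+b_1z^2/2$, so that $A'=a$ and $B'=b$. The Gaussian moment generating function gives
$$F(z):=e^{-\mu_0z-\Sigma_0z^2/2}\int e^{zx}(p_G-p_{G_*})(x)\,dx=\lambda e^{A}-\lambda^*e^{B}-(\lambda-\lambda^*).$$
The integral shows that $|F(it)|\lesssim V$ for $t\in[-1,1]$. Differentiating the right side gives
$$F'=\lambda ae^A-\lambda^*be^B,\qquad F''=\lambda(a_1+a^2)e^A-\lambda^*(b_1+b^2)e^B.$$
Consequently,
$$\lambda W=e^{-A}\big(bF''-(b_1+b^2)F'\big),\qquad M=e^{-B}F'-\lambda a\,(e^{A-B}-1).\tag{6}$$
The first identity expresses that the Wronskian of $1,e^B,e^A$ is $We^{A+B}$.

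To estimate the derivatives, use the seminorm
$$[g]=\sup\Big\{\Big|\int_{-1}^1g(it)\psi(t)\,dt\Big|:\ \psi\in C_c^2(-1,1),\ \|\psi\|_{C^2}\le1\Big\}.$$
On polynomials of degree at most three it is a norm, hence equivalent to $\|\cdot\|$. For entire $u$ and $k\le2$, integration by parts gives
$$[uF^{(k)}]\lesssim\|u(i\,\cdot)\|_{C^2[-1,1]}\,V.$$
In the first identity of (6), both multipliers have $C^2$ norm $O(\|b\|)$. In the second, $e^{-B}$ has bounded $C^2$ norm, and the last term is $O(\lambda\|a\|\|c\|)$ uniformly on the segment $z=it$, $|t|\le1$. Thus
$$\lambda\|W\|\lesssim\|b\|\,V,\qquad \|M\|\lesssim V+\lambda\|a\|\|c\|.$$
By Lemma B.1, the first inequality yields $\kappa^2\lambda\|a\|\|c\|\lesssim V$. Since $\kappa\lesssim1$, the second then yields $\kappa^2\|M\|\lesssim V$. Now (4) gives $\kappa^2\mathcal D\lesssim V$.

**Step 2 (Any dimension).** Let $v$ be a unit vector. The map $x\mapsto v^\top x$ does not increase Total Variation. It sends our two densities to univariate deviated Gaussian densities with the same weights. Each difference $(m,S)\in\{a,b,c\}$ becomes $(v^\top m,\,v^\top Sv)$, and the projected parameters are bounded uniformly in $v$.

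Consider these six homogeneous polynomials in $v$. Discard those that vanish identically, for which the vector $m$ or the symmetric matrix $S$ is zero. Choose $v$ to maximize the absolute value of the product of the remaining ones on the unit sphere.

By (5), this maximum is at least a constant times the product of the corresponding norms $\|m\|$ and $\|S\|$. Each factor is at most its own norm in absolute value, so each is comparable to that norm:
$$|v^\top m|\asymp\|m\|,\qquad|v^\top Sv|\asymp\|S\|\qquad\text{for all }(m,S)\in\{a,b,c\}.$$
The constants depend only on $d$. Projection along $v$ therefore changes $\kappa$ and $\mathcal D$ by bounded factors, and Step 1 completes the proof. ∎

## Appendix C. Proof of Theorem 4.1

**(a)** Choose an interior point $\bar G=(\bar\lambda,\bar\theta)$ of $\Xi$. In the last two settings, choose it so that $\bar\lambda\,\omega(\bar\theta-\theta_0)>\limsup l_n/\sqrt n$. A fixed small neighbourhood of $\bar G$ then lies in $\Xi_n$ for all large $n$. On it, the weights multiplying the estimation errors in $\ell_1$ and $\ell_2$ are bounded below.

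Let $t=\varepsilon/\sqrt n$. Obtain $G'$ from $\bar G$ by moving $\theta$ a distance $t$ if $j=1$, or $\lambda$ a distance $t$ if $j=2$. In the Gaussian setting with $j=1$, move only $\Sigma$. At both $\bar G$ and $G'$, the loss $\ell_j$ is at least a constant times the error in the moved parameter.

We have $p_{\bar G}\gtrsim h_0+f_{\bar\theta}$. Using (1) when $j=1$, and $|f_{\bar\theta}-h_0|\le f_{\bar\theta}+h_0$ when $j=2$, we get
$$\int(p_{G'}-p_{\bar G})^2/p_{\bar G}\le Ct^2.$$
The $\chi^2$ divergence between the laws of the two samples is thus at most $e^{C\varepsilon^2}-1$. For a small fixed $\varepsilon$, their Total Variation distance is at most $\frac12$. Under one of the two laws, any estimator then misses the moved parameter by at least $t/2$ with probability at least $\frac14$. Its squared risk is therefore at least a constant times $1/n$.

**(b)** Apply the inverse bounds with $G=\widehat G_n$. In the distinguishable setting, $\ell_1,\ell_2\le\mathcal K\lesssim V_n$, and Proposition 2.3 gives the result.

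In the other two settings, let $r=\|\cdot\|$ or $r=\rho$, respectively. Then $\ell_1\le\mathcal L_r\lesssim V_n$, which settles $j=1$.

For $j=2$, note that $r(b)\le2r(a)+2r(c)$. On the event $r(c)\le r(b)/4$, we thus have $r(a)\ge r(b)/4$, and so $\ell_2\le16\,\mathcal L_r\lesssim V_n$. On the complementary event, since $r(b)^2\ge\omega(b)$,
$$V_n\gtrsim\lambda^*r(b)\,r(c)\ge\tfrac14\lambda^*r(b)^2\ge\frac{l_n}{4\sqrt n}.$$
By (2) and $l_n^2/\log n\to\infty$, this event has probability at most $1/n$ for large $n$. Since $\ell_2$ is bounded, we conclude that, uniformly on $\Xi_n$,
$$\mathbb E\,\ell_2^2\lesssim\mathbb EV_n^2+\frac1n\lesssim\frac{\log n}n.\qquad∎$$
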